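# Thermal Segregation Beyond the Sonine Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impurities in a low density granular gas with a linear temperature profile are described by the Boltzmann-Lorentz equation. Its scaling solutions are analyzed for any temperature gradient and without polynomial truncation. The thermal diffusion factor $\Lambda$ is determined by a zero of a convex eigenvalue. This gives uniqueness, conditions for existence, and exact criteria for the direction of segregation and for a finite impurity temperature. For heavy impurities, under stated conditions on the host, $\Lambda$ tends to a size-independent value fixed by the velocity tail of the host. For light, nearly elastic impurities $\Lambda$ tends to $-1/2$ and the temperature is infinite. The proposed segregation criterion $T_0/T=m_0/m$ is exact on an explicit line for equal diameters, but fails in general.

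## I. Introduction

Let a few impurity grains be added to a low density gas of smooth inelastic hard disks ($d=2$) or spheres ($d=3$). The gas is in the Fourier state [1,2]: it is at rest, its pressure $p=nT$ is uniform, and its temperature has a constant gradient $\theta>0$ along $x$. The impurity density $n_0(x)$ need not follow the host density $n(x)$, and the difference is measured by the thermal diffusion factor
$$\Lambda=-\frac{d\ln(n_0/n)}{d\ln T}.\tag{1}$$
Impurities collect on the cold side for $\Lambda>0$ and on the hot side for $\Lambda<0$.

Brey, Khalil, and Dufty [3] expressed $\Lambda$ through collision integrals over an unknown scaling function, and evaluated them with a truncated Sonine expansion. They found both signs of $\Lambda$. They also suggested that $\Lambda$ vanishes when the temperature ratio $T_0/T$ equals the mass ratio $m_0/m$. A later comparison with molecular dynamics [4] supported the approximation for $\Lambda$, but only qualitatively for $T_0/T$. Other treatments use Navier-Stokes transport coefficients [5,6]. These works leave open whether the scaling solution exists, whether it is unique, and whether its temperature is finite.

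Those questions are addressed here without truncation. The method follows a power of the local temperature along the path of one impurity, and locates the exponent at which its mean neither grows nor decays. This idea is familiar from random multiplicative processes [7]. Related scaling states with algebraic tails occur in plasmas at constant Knudsen number [8].

As in [3], the state of the host is taken as given. The classification of impurity solutions needs only mild properties of it. Some further results use additional hypotheses on the host, labeled (H1)-(H3), which are not derived here.

The kinetic theory is recalled in Sec. II, and the scaling solutions are classified in Sec. III. Criteria for segregation and for a finite temperature follow in Sec. IV. Heavy impurities, light impurities, and weak gradients are treated in Sec. V. The proofs are completed in the Appendices.

## II. Kinetic theory

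The host particles have mass $m$, diameter $\sigma$, and restitution coefficient $\alpha$. Their distribution is
$$f=n\left(\frac{m}{2T}\right)^{d/2}\phi(\mathbf c),\qquad \mathbf c=\left(\frac{m}{2T}\right)^{1/2}\mathbf v ,\tag{2}$$
and $B=\theta/p\sigma^{d-1}$ is the reduced gradient. Throughout, $\phi$ is a probability density that is positive almost everywhere and symmetric about the $x$ axis. It has zero mean, second moment $d/2$, and a finite third moment. Its tail is characterized by
$$k_h=\sup\Big\{k:\int d\mathbf c\,c^{k+1}\phi<\infty\Big\}\ge 2,\qquad c=|\mathbf c| .\tag{3}$$
Results 1-4 below do not require $\phi$ to solve the Boltzmann equation.

The impurities have mass $m_0$, diameter $\sigma_0$, and restitution coefficient $\alpha_0$ for collisions with the host. These enter only through
$$\mu=\frac{m(1+\alpha_0)}{m+m_0}\in(0,2),\qquad s=\left(\frac{\sigma+\sigma_0}{2\sigma}\right)^{d-1}.\tag{4}$$
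The reduction of mass and inelasticity to one parameter is known [4,9,10]. The adjoint Boltzmann-Lorentz operator is
$$L\psi(\mathbf c)=\int d\mathbf c_1\,\phi(\mathbf c_1)\int d\hat{\boldsymbol\sigma}\,(\mathbf g\cdot\hat{\boldsymbol\sigma})_+\,[\psi(\mathbf c')-\psi(\mathbf c)]\equiv\nu\,(P\psi-\psi),\tag{5}$$
with $\mathbf g=\mathbf c-\mathbf c_1$ and $\mathbf c'=\mathbf c-\mu(\mathbf g\cdot\hat{\boldsymbol\sigma})\hat{\boldsymbol\sigma}$. Here $P$ is the average over the outcome of one collision. The collision frequency is
$$\nu(\mathbf c)=\omega\int d\mathbf c_1\,\phi(\mathbf c_1)\,g\ \ge\ \omega c,\tag{6}$$
where $\omega=2$ for disks and $\omega=\pi$ for spheres. It has a positive minimum, and $\nu=\omega c+O(1)$.

## III. Scaling solutions

Impurity velocities are scaled with the host temperature, so that a finite $T_0$ is not presupposed:
$$F=n_0\left(\frac{m}{2T}\right)^{d/2}\Phi(\mathbf c),\qquad n_0\propto T^{-q-1/2},\qquad \Lambda=q-\tfrac12 .\tag{7}$$
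With $\kappa=s/B$, the stationary Boltzmann-Lorentz equation becomes
$$-c_x\left[(q+\tfrac12)\Phi+\tfrac12\nabla\cdot(\mathbf c\Phi)\right]=\kappa L^\dagger\Phi .$$
Denoting averages over $\Phi$ by brackets, its weak form is
$$\langle A_q\psi+\kappa L\psi\rangle=0,\qquad A_q=c_x\left(q-\tfrac12\,\mathbf c\cdot\nabla\right).\tag{8}$$

A *solution* is a probability density with $\langle c\rangle<\infty$ that satisfies (8) for all compactly supported $C^1$ functions $\psi$. Suppose $\Phi$ and $\phi$ have finite moments of order $k+1$. By mollification and cutoff, (8) then extends to locally Lipschitz $\psi$ with $|\psi|+c|\nabla\psi|\le C(1+c)^k$. The choice $\psi=1$ gives $q\langle c_x\rangle=0$, so every solution with $q\neq0$ has zero flux.

It is convenient to divide by $\kappa\nu$ and define
$$H_q=\xi\left(q-\tfrac12\mathbf c\cdot\nabla\right)+P-1,\qquad \xi=\frac{c_x}{\kappa\nu},\qquad |\xi|\le K\equiv\frac{B}{s\omega}.\tag{9}$$
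The constant $K$ is a Knudsen number and need not be small. Let $t$ be a time in which collisions occur at unit rate. Along the path of an impurity, $d\ln T/dt=\xi$. Hence $e^{tH_q}\psi$ is the mean of $[T(x_t)/T(x_0)]^q\,\psi(\mathbf c_t)$. Its exponential growth rate, defined precisely in Appendix B, is denoted by $\lambda(q)$.

A fast impurity sees the host particles at rest. For a unit vector $\mathbf u$, put $\mathbf u'=\mathbf u-\mu(\mathbf u\cdot\hat{\boldsymbol\sigma})\hat{\boldsymbol\sigma}$ and
$$\mathcal T_k\Psi(\mathbf u)=\frac1\omega\int d\hat{\boldsymbol\sigma}\,(\mathbf u\cdot\hat{\boldsymbol\sigma})_+\,|\mathbf u'|^k\,\Psi(\mathbf u'/|\mathbf u'|).\tag{10}$$
For $k>0$ and $|y|<1$, the problem
$$\mathcal T_k\Psi=r\,(1-yu_x)\Psi\tag{11}$$
has a positive eigenfunction $\Psi_{y,k}$ with eigenvalue $r(y,k)$. Appendix A shows that $r-1$ has the sign of $|y|-\beta(k)$. The function $\beta(k)\in(0,1)$ is concave and nondecreasing, and depends only on $\mu$ and $d$. Writing $\mathcal T_k1=t_k$ and $\mathcal T_ku_x=\tau_ku_x$,
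$$(1-t_k)(1-\tau_k)\le\beta(k)^2\le d\,(1-t_k)(1-\tau_k).\tag{12}$$

Call the pair $(q,k)$ *confining* if
$$0<k<k_h,\qquad K\,|q-k/2|<\beta(k).\tag{13}$$
These pairs form an open convex set, whose projection is an interval $(q_-,q_+)$. The interval contains $0$, because $\beta$ is of order $\sqrt k$ for small $k$. Its upper end is $q_+=k_h/2+\beta(k_h)/K$.

A solution is *admissible* if $\langle c^{k+1}\rangle<\infty$ for some $k$ that makes $(q,k)$ confining. For example, $k=2q$ is allowed whenever $0<2q<k_h$. The moment condition then ensures that the flux of impurities faster than any fixed speed vanishes as $T\to0$. It thus excludes a supply of fast particles from the singular end of the profile.

**Result 1.** *The function $\lambda$ is convex on $(q_-,q_+)$. It vanishes at $q=0$ and at no more than one other point.*

*(a) An admissible solution with exponent $q$ exists if and only if $\lambda(q)=0$, and it is then unique. In particular, one with $q=0$ always exists. Its flux $j=\langle c_x\rangle$ has the sign of $\lambda'(0)$.*

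*(b) There is at most one admissible solution with zero flux. If $j=0$, its exponent is $q^*=0$. Otherwise $q^*$ has the sign opposite to $j$, and the solution exists if and only if $\lambda$ is positive somewhere on that side of the origin.*

*(c) The zero-flux solution exists if $j<0$ and*
$$k_h<\infty,\qquad\int d\mathbf c\,c^{k_h+1}\phi=\infty.\tag{H1}$$

*(d) When it exists, every solution, admissible or not, has its exponent between $0$ and $q^*$.*

The proof is in Appendix B. Condition (H1) holds for a power-law tail, and an algebraic tail is what the asymptotic analysis of the Fourier state gives [1,2]. The solution with $q=0$ is the second branch noted in [3], where it was thought to be probably inconsistent with scaling. Part (a) shows that it is always present.

## IV. Segregation

Whenever the admissible zero-flux solution exists, convexity gives
$$\Lambda=q^*-\tfrac12,\qquad \operatorname{sign}\Lambda=-\operatorname{sign}\lambda(\tfrac12).\tag{14}$$
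This is the exact segregation criterion. For a confining pair $(q,k)$, the sign of $\lambda(q)$ can be established with trial functions:

- If $\psi$ lies between two positive multiples of $(1+c)^k$ and $H_q\psi\le-\varepsilon\psi$ for some $\varepsilon>0$, then $\lambda(q)<0$.
- If $\psi\ge0$, $\psi=o(c^k)$, and $H_q\psi>0$, then $\lambda(q)>0$.

Each such function gives a rigorous bound on $\Lambda$.

The temperature of the zero-flux state is given by $T_0/T=2m_0\langle c^2\rangle/dm$. Let $k_+$ be the largest root of $k/2-\beta(k)/K=q$.

**Result 2.** *For an admissible solution, $\langle c^{k+1}\rangle$ is finite for $0<k<\min(k_+,k_h)$. If $k_+<k_h$, it is infinite for $k\ge k_+$. In particular, for $\Lambda\ge-1/2$,*
$$T_0<\infty\iff\Lambda>-\beta(1)/K.\tag{15}$$

The moment statements are proved in Appendix B. Equation (15) is the condition $k_+>1$, rewritten using the concavity of $\beta$.

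Suppose now that $\phi$ solves the Boltzmann equation. That equation is (8) with $\Phi=\phi$, $q=1/2$, $s=1$, and $\mu=(1+\alpha)/2$. This solution is admissible with $k=1$, so it is the only admissible one with zero flux. Therefore, at any gradient,
$$\sigma_0=\sigma,\quad \frac{m_0}{m}=\frac{1+2\alpha_0-\alpha}{1+\alpha}\quad\Longrightarrow\quad\Lambda=0,\quad\frac{T_0}{T}=\frac{m_0}{m}.\tag{16}$$
This accounts for the coincidence observed numerically in [3].

Applied to the same solution, Result 2 requires $k_h\le k_+<1+2\omega/B$. Thus $k_h$ is finite for any Fourier state.

## V. Exact limits of $T_0/T$ and $\Lambda$

First keep the host and the impurity diameter fixed, and vary $\mu$. A slow impurity is pushed toward the cold side when
$$\int d\mathbf c\,c\,c_x\,\phi<0.\tag{H2}$$
In the Sonine approximation of [2,3], this integral is a positive multiple of the heat flux, which is negative by the energy balance.

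**Result 3.** *Assume (H1) and (H2). The admissible zero-flux solution exists for all sufficiently large $m_0/m$, and*
$$\lim_{m_0/m\to\infty}\Lambda=\frac{k_h-1}{2}.\tag{17}$$

Appendix C shows, using only (H2), that $\lambda(k/2)<0$ for any $1<k<k_h$ once $\mu$ is small. Convexity then gives $j<0$, and Result 1(c) gives a solution with $k/2<q^*<q_+$. Since $t_k\ge|1-\mu|^k$, Eq. (12) implies
$$\beta(k)^2\le 2dk\,\ln\frac1{|1-\mu|}.\tag{18}$$
Hence $q_+\to k_h/2$ as $\mu\to0$, and (17) follows.

The limit does not depend on $\sigma_0$ or $\alpha_0$. It is fixed by the host tail, which a Sonine truncation discards.

The opposite limit $\mu\to2$, meaning $m_0/m\to0$ and $\alpha_0\to1$, needs no extra hypothesis.

**Result 4.** *As $\mu\to2$, all admissible solutions have $\Lambda\to-1/2$. For $\mu$ close enough to $2$, all of them have infinite temperature.*

Appendix C shows that $\lambda\big(k/2+\beta(k)/K\big)>0$ for any $0<k<1$ once $\mu$ is close to $2$. By (18), $\beta(k)\to0$ and $q_-\to0$. All zeros of $\lambda$ therefore tend to $0$. Then $k_+\to0$, and Result 2 gives $\langle c^2\rangle=\infty$.

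The value $-1/2$ is that of the hard sphere Lorentz gas at small gradient [11], and it is now seen to persist at any gradient. However, a state with $T_0$ proportional to $T$, as postulated in [3], does not exist in the admissible class for such impurities.

The two estimates also give existence over a whole range. Assume (H2) and fix $0<q<k_h/2$. Then $\lambda(q)$ is negative for small $\mu$ and positive for $\mu$ near $2$. Both conditions are open (Appendix B), so $\lambda(q)=0$ for some $\mu$ in between. Thus *for every impurity size, each value $-1/2<\Lambda<(k_h-1)/2$ is realized by an admissible zero-flux solution.* This establishes segregation in both directions without approximation.

Finally, consider solutions $\phi$ of the Boltzmann equation as $\alpha\to1$. Assume the usual Chapman-Enskog behavior about $M=\pi^{-d/2}e^{-c^2}$:
$$B\to0,\qquad (\phi-M)/B\to\phi_1\quad\text{in }L^1\big((1+c)^4d\mathbf c\big).\tag{H3}$$
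Let $L^M$ and $L^{\phi_1}$ denote (5) with $\phi$ replaced by $M$ and $\phi_1$. The stationary density of $L^M$ is $M_\mu\propto\exp[-(2-\mu)c^2/\mu]$ [9]. Let $\chi$ be the odd solution of $L^M\chi=-c_x$, and put
$$J_0=\int M_\mu c_x\chi>0,\qquad J_1=\int M_\mu A_{1/2}\chi,\qquad J_2=\int M_\mu L^{\phi_1}\chi .$$

**Result 5.** *Assume (H3), and fix $\mu$ and $s$. The admissible zero-flux solution exists for $\alpha$ near $1$, and*
$$\Lambda\to\Lambda_0=-\frac{J_1+sJ_2}{J_0},\qquad \frac{m\,T_0}{m_0T}\to\frac{\mu}{2-\mu}.\tag{19}$$
*Moreover, let $\mu\ne1$ be sufficiently close to $1$. For all $\alpha$ near $1$, there is an impurity diameter for which $\Lambda=0$ exactly while $T_0/T\neq m_0/m$.*

Appendix D derives (19). It also shows that $\Lambda_0$ is continuous in $\mu$, and has the sign of $s-1$ at $\mu=1$. For $\mu$ near $1$ and $\alpha$ near $1$, it follows that $\lambda(1/2)>0$ at $s=3/4$ and $\lambda(1/2)<0$ at $s=5/4$. So $\lambda(1/2)=0$ for some intermediate $s$. The second limit in (19) is uniform on this range of $s$ and differs from $1$. This proves the last assertion.

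The limit $\Lambda_0$ is the classical thermal diffusion factor [11] of an elastic tracer with the same $\mu$. A Sonine estimate of it appears in [4]. It is not identically zero, so the absence of segregation at Navier-Stokes order quoted in [3] is not exact.

## VI. Discussion

The thermal diffusion factor has been identified with a zero of a convex function that is defined for any gradient. This replaces the truncated moment equations by exact statements on uniqueness, existence, and the direction of segregation. It also reveals two effects that a truncation misses. The segregation of very heavy impurities is controlled by the rare fast particles of the host. Very light, nearly elastic impurities have no finite temperature in the admissible scaling state. The criterion $T_0/T=m_0/m$ holds on the line (16) because the impurity then moves exactly like a host particle, and it does not extend to other diameters.

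Two limitations should be noted. First, the scaling state covers all temperatures, whereas walls cut off its algebraic tails. Results 3 and 4 can therefore be expected to show up only in systems spanning a wide range of temperature. Boundary layers have not been analyzed.

Second, some questions remain. The existence of the host state and properties (H1)-(H3) have been assumed. For $j>0$, existence of the zero-flux state has been reduced to the test in Result 1(b), but not decided for all parameters. It has not been shown that (16) contains every zero of $\Lambda$ for equal diameters.

## Appendix A: Reduction of collision integrals at large speed

In the Appendices, $C$ and $\varepsilon$ are positive constants that may change from line to line.

The angle between $\mathbf u$ and $\mathbf u'$ is a non-constant analytic function of $\mathbf u\cdot\hat{\boldsymbol\sigma}\in(0,1)$, and vanishes for grazing collisions. So $\mathcal T_k$ is a convolution on the sphere with a non-negative integrable kernel that is positive on a range of small angles. It is symmetric in $L^2$ and compact on $C^2$. Some power $\mathcal T_k^n$ has a kernel bounded below by a positive constant. By the Krein-Rutman theorem, $r$ in (11) is a simple isolated eigenvalue with a positive $C^2$ eigenfunction.

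The eigenvalue is even in $y$. It decreases with $k$, since $|\mathbf u'|\le1$, and $r(0,k)=t_k<1$. Hölder's inequality, applied to geometric means of eigenfunctions, shows that $\ln r$ is convex in $(y,k)$. Iterating (11) and using $(1-yu_x)^{-1}\ge1/2$ gives
$$r^n\ge\varepsilon\int \frac{d\mathbf u}{1-yu_x},$$
which diverges as $y\to1$ for $d=2,3$. These facts give the stated properties of $\beta$.

For the lower bound in (12), take $\Psi=1+yu_x/(1-\tau_k)$. Then
$$\mathcal T_k\Psi-(1-yu_x)\Psi=t_k-1+\frac{y^2u_x^2}{1-\tau_k}.$$
If $y^2<(1-t_k)(1-\tau_k)$, this is negative. Since $|\tau_k|\le t_k$, also $|y|<1$ and $\Psi>0$. Hence $r<1$.

Conversely, $r<1$ makes the symmetric operator $1-yu_x-\mathcal T_k$ positive. Its determinant on the span of $1$ and $u_x$ gives the upper bound.

Now let $V=c^k\Psi(\mathbf u)$, with $\mathbf u=\mathbf c/c$ and $\Psi\in C^1$. For $c_1\le c$, setting $\mathbf c_1=0$ in (5) changes the rate by $O(c_1)$. It changes $V(\mathbf c')$ by $O(c^{k-1}c_1)$ if $k\ge1$, and by $O(c_1^k)$ if $k<1$. Also $\xi=Ku_x+O(1/c)$. With $y=K(q-k/2)$, it follows that
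$$H_qV=c^k\left[\mathcal T_k\Psi-(1-yu_x)\Psi\right]+O\big(c^{\,k-\min(k,1)}\big).\tag{A1}$$
This holds for every $k>0$ if collisions with $c_1>c$ are omitted from $P$. For $k<k_h$ those collisions contribute $O(1/c)$, so (A1) then holds for the full operator.

## Appendix B: Solutions to the kinetic equation

Fix a confining pair $(q,k)$. Let $X_k$ be the space of continuous functions with $\psi/(1+c)^k\to0$, in the corresponding supremum norm.

The operator $P$ is bounded on $X_k$, because $c'\le c+2c_1$. The free flow $\dot{\mathbf c}=-\xi\mathbf c/2$ is $C^1$ and globally Lipschitz. So $H_q$ generates a positive semigroup, with the compactly supported $C^1$ functions as a core. Call its growth rate $\lambda(q,k)$, and set $\lambda(q)=\inf_k\lambda(q,k)$ over confining pairs.

Two standard facts are used [12].

- A compact perturbation of the generator does not change the essential growth rate.
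- If a positive irreducible semigroup has a growth rate above its essential one, that rate is an isolated, algebraically simple eigenvalue. It has a strictly positive eigenfunction $h$ and eigenmeasure $\rho$.

**1. Compactness.** Put $\mathbf z=\mathbf c'-\mathbf c$, and let $\hat\phi(\hat{\boldsymbol\sigma},\cdot)$ be the density of $\mathbf c_1\cdot\hat{\boldsymbol\sigma}$. The kernel of $P$ is
$$P(\mathbf c,\mathbf c')=\frac{z^{2-d}}{\mu^2\nu(\mathbf c)}\,\hat\phi\big(-\hat{\mathbf z},\,-\mathbf c\cdot\hat{\mathbf z}-z/\mu\big).\tag{B1}$$
It is positive almost everywhere, so the semigroup is irreducible. By continuity of translations, it is continuous in $\mathbf c$ in the $L^1$ norm with weight $(1+c')^k$. Hence $\zeta P$ is compact for any continuous, compactly supported $\zeta(\mathbf c)$.

With $y=K(q-k/2)$, define
$$W=\Psi_{y,k}(\mathbf u)\,(\delta^2+c^2)^q\,(1+c^2)^{k/2-q}.$$
This function is comparable to $(1+c)^k$. Its discontinuity at the origin is harmless, since the flow is radial. For small $\delta$,
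$$\frac{\xi(q-\frac12\mathbf c\cdot\nabla)W}{W}=\xi\left[\frac{q\delta^2}{\delta^2+c^2}+\frac{(q-k/2)c^2}{1+c^2}\right]\le|y|+C\delta<1 .$$
By (A1) and $r<1$, $H_qW\le-\varepsilon W$ outside some ball. Take $0\le\zeta\le1$, with $\zeta=1$ on that ball. Then $(H_q-\zeta P)W\le-\varepsilon W$ everywhere.

Iteration of Duhamel's formula shows that $H_q-\zeta P$ has growth rate at most $-\varepsilon$. Thus $h$ and $\rho$ exist whenever $\lambda(q,k)>-\varepsilon$.

The same iteration proves the first test of Sec. IV. For the second, $e^{tH_q}\psi\ge\psi$ gives $\lambda(q,k)\ge0$, and integration against $\rho$ makes the inequality strict.

**2. Independence of $k$.** Suppose $\lambda(q,k)\ge0$, and let $(q,k')$ be confining. If $k'>k$, then $h\in X_{k'}$. If $k'<k$, then $\rho$ is a functional on $X_{k'}$. In either case $\lambda(q,k')\ge\lambda(q,k)$, so it too is an eigenvalue.

Pairing the eigenfunction for the smaller index with the eigenmeasure for the larger shows that the eigenvalues are equal. By simplicity, the eigenmeasures agree. In particular, $\lambda(q,k)$ always has the sign of $\lambda(q)$.

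**3. Convexity.** Hölder's inequality for path averages makes $\lambda(q,k)$ jointly convex. It is at least $-K|q|$, so $\lambda(q)$ is finite and convex. Since $H_01=0$, $\lambda(0)=0$.

First-order perturbation of this simple eigenvalue gives $\partial_q\lambda(0,k)=j/\kappa\langle\nu\rangle$. The convex function $\lambda(q)$ lies below $\lambda(q,k)$ and touches it at $0$, so it has the same derivative there.

Suppose $\lambda$ vanished on an interval $[q_1,q_2]$, with eigenfunctions $h_1,h_2$ at its ends. At the midpoint, the Cauchy-Schwarz inequality gives $e^{tH_q}\sqrt{h_1h_2}\le\sqrt{h_1h_2}$. Integration against $\rho$ forces equality. Then $T^{q_1-q_2}h_1/h_2$ is constant along almost every path.

Short paths with one collision show that $h_1/h_2$ is constant. Free paths then give $q_1=q_2$. So $\lambda$ has at most two zeros, and only one if $\lambda'(0)=0$.

**4. Solutions.** An admissible solution gives an eigenmeasure $\nu\Phi\,d\mathbf c$ with eigenvalue $0$. Hence $\lambda(q,k)\ge0$. Pairing with $h$ gives $\lambda=0$, and simplicity gives uniqueness.

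Conversely, if $\lambda(q)=0$, then $\rho$ is the time integral of the damped free flow applied to $P^\dagger\rho$. By (B1) it has a density, and $\Phi\propto\rho/\nu$ is an admissible solution. With step 3, this proves Result 1(a,b).

**5. Excluded exponents and parameter dependence.** Let $\lambda(q_1)>0$. Smooth $W$ near the origin and put $\psi=(h-\eta W)_+$. This has compact support, and $H_{q_1}(h-\eta W)>0$ for small $\eta>0$.

For $a>1$, convexity of the power gives
$$H_{aq_1}\psi^a\ge a\psi^{a-1}H_{q_1}(h-\eta W)>0$$
where $\psi>0$. Elsewhere $H_{aq_1}\psi^a=P\psi^a>0$. The function $\psi^a$ is continuously differentiable along the flow, so (8) extends to it by the core property. Hence no solution has exponent $aq_1$. This proves Result 1(d).

Now fix $0<q<k_h/2$. If $\lambda(q)>0$, choose $q_1=q/a$ close to $q$. The strict inequality $H_q\psi^a>0$ survives small changes of $\mu$ and $\kappa$, because the support is compact. So the condition $\lambda(q)>0$ is open.

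For $W=(1+c^2)^q$, the bound $H_qW\le-\varepsilon W+C$ holds locally uniformly in $\mu$ and $\kappa$. Normalized eigenmeasures with $\lambda\ge0$ therefore satisfy $\int W\,d\rho\le C$. They are tight, and their limits are eigenmeasures with non-negative eigenvalue. So the condition $\lambda(q)<0$ is also open.

**6. Existence.** Assume $j<0$ and (H1), and suppose that $\lambda<0$ on all of $(0,q_+)$.

Write $y(k)=K(q_+-k/2)$ and $V_k=c^k\Psi_{y(k),k}$. The eigenvalue $r(y(k),k)$ equals $1$ at $k=k_h$. For small $0<\delta<1$, it exceeds $1$ at $k_h-\delta$ and is below $1$ at $k_h+\delta$. Put
$$U_\eta=\left(V_{k_h}+V_{k_h-\delta}-\eta V_{k_h+\delta}\right)_+ .$$
Omitting collisions from $P$ only lowers $H_qU_\eta$. So (A1) gives a radius $R$, independent of $\eta>0$, such that $H_{q_+}U_\eta\ge\varepsilon$ wherever $c\ge R$ and $U_\eta>0$. The support is compact, so $H_qU_\eta>0$ there for $q$ close enough to $q_+$.

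For such $q<q_+$, the function $h=\int_0^\infty e^{tH_q}1\,dt$ is positive and satisfies $H_qh<0$. Normalize it so that its minimum over $c\le R$ is $1$.

Let $a$ be the maximum of $U_\eta/h$. At a point where it is attained, $ah-U_\eta$ has a zero minimum, so $H_q(ah-U_\eta)\ge0$. This is impossible for $c>R$. Therefore $a\le\max_{c\le R}U_0$, and $h\ge\varepsilon U_\eta$ with $\varepsilon$ independent of $\eta$.

Integrate $H_qh<0$ along the free flow, starting at the point where $h=1$:
$$1\ge\int_0^1dt\,e^{-(1+Kq_+)t}\,Ph(\mathbf c_t)\ge\varepsilon\inf_{c\le Re^{K}}PU_\eta .$$
By (H1), $PV_{k_h}=\infty$ at every point, since a finite fraction of collisions have $c'\ge\mu g/2-c$. As $\eta\downarrow0$, the continuous functions $PU_\eta$ thus increase to infinity, uniformly on bounded sets. This contradiction proves Result 1(c).

**7. Moments.** Finiteness in Result 2 follows from steps 2 and 4, because $(q,k)$ is confining for $k$ just below $\min(k_+,k_h)$.

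Suppose $k=k_+<k_h$, so that $r=1$ at $y=K(q-k/2)$. Choose a slightly smaller $k'$, for which $r<1$ at $y'=K(q-k'/2)$. Put
$$V=c^k\Psi_{y,k}-a\,c^{k'}\Psi_{y',k'}.$$
By (A1), $H_qV>0$ for $c\ge R$, with $R$ independent of $a\ge1$. For large $a$, $V\le0$ on $c\le R$. Then $H_qV_+>0$ almost everywhere. If $\langle c^{k+1}\rangle$ were finite, $V_+$ could be used in (8), which is a contradiction.

## Appendix C: Heavy and light impurities

**1. Heavy impurities.** The mean rate of change of velocity is $L\mathbf c=-\mu\mathbf D$, where
$$\mathbf D(\mathbf c)=\frac{2\omega}{d+1}\int d\mathbf c_1\,\phi\,g\,\mathbf g=D_0\hat{\mathbf x}+\tilde{\mathbf D}(\mathbf c),\qquad\tilde{\mathbf D}(0)=0 .$$
By (H2), $D_0>0$. The Jacobian of $\mathbf D$ is symmetric, with eigenvalues comparable to $\nu$. Hence
$$\mathbf c\cdot\tilde{\mathbf D}\ge\varepsilon c^2(1+c),\qquad|\tilde{\mathbf D}|\le Cc(1+c).$$

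Fix $1<k<k_h$ and $q=k/2$. Define
$$E=(c^2+2\kappa\mu D_0)^{1/2},\qquad N=aE+c_x,\qquad\psi=N^k,$$
with $a\ge2$. The product $TE^2$ is proportional to the total energy of an impurity under the constant force due to $D_0$. Direct differentiation gives
$$A_q\psi=kN^{k-1}a\kappa\mu D_0\,c_x/E .$$
This cancels one term in the first-order Taylor expansion of $\kappa L\psi$, leaving
$$\nu H_q\psi=-\mu kN^{k-1}\left[D_0+a\,\frac{\mathbf c\cdot\tilde{\mathbf D}}{E}+\tilde D_x\right]+\mathcal R .$$

For $c^2\ge2\kappa\mu D_0$, one has $E\le\sqrt2\,c$. The bracket then exceeds $\varepsilon(1+c)^2$ if $a$ is fixed large enough. For smaller $c$, it is at least $D_0-O(\sqrt\mu)$. So the same bound holds everywhere for small $\mu$.

The Taylor remainder for a jump of size $\Delta\le\mu g$ is at most $C(E^{k-2}\Delta^2+\Delta^k)$. This follows from the Hessian for $\Delta\le E/2$, and by bounding each term otherwise. Hence
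$$\frac{|\mathcal R|}{\mu E^{k-1}(1+c)^2}\le C\left[\frac{\mu(1+c)}{E}+\left(\frac{\mu(1+c)}{E}\right)^{k-1}\right].$$
The right side tends to zero uniformly, because $(1+c)/E\le C\mu^{-1/2}$. Thus $H_q\psi\le-\varepsilon\psi$ for each small $\mu$, and $\lambda(k/2)<0$.

**2. An inequality at $\mu=2$.** In this case $\mathbf c'=\mathbf c_1+g\mathbf e$, with $\mathbf e$ a unit vector. It will be shown that
$$L\ln c\ge\tfrac12(\nu-\omega c).\tag{C1}$$

For spheres, $\mathbf e$ is isotropic. The mean of $\ln c'$ is then at least $\ln g$, by subharmonicity. Since $g\ln(g/c)\ge g-c$, (C1) follows.

For disks, the deflection angle $\vartheta$ has density $\frac14\sin(\vartheta/2)$ on $(0,2\pi)$. Treat the velocities as complex numbers, and write $z=\mathbf c_1/\mathbf g$ and $1+z=be^{i\gamma}$, so that $b=c/g$. The mean of $\ln(c'/c)$ is $Y-\ln b$, where
$$Y(z)=\operatorname{Re}\sum_{n\ge1}\frac{(-z)^n}{n(4n^2-1)}\quad(|z|\le1),\qquad Y(z)=\ln|z|+Y(1/z)\quad(|z|\ge1).$$
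The coefficients sum to $2\ln2-1<0.387$. The required estimate is
$$Y-\ln b-\tfrac43(\cos\gamma-b)-\tfrac12(1-\cos\gamma)\ge0 .\tag{C2}$$
There are three cases.

- If $|z|\le1$, then $b\le2$ and $Y\ge-\frac13\operatorname{Re}z-\frac16|z|^2$. The left side is at least $b-1-\ln b-\frac16(b-1)^2+\frac56(1-\cos\gamma)\ge0$.
- If $|z|\ge1$ and $b\le2$, then $\cos\gamma\le b/2$. The left side exceeds $\frac{11}{12}b-\ln b-0.887>0$.
- If $b\ge2$, then $|z|\ge b/2$. The left side exceeds $\frac43-\ln2-0.387>0$.

Multiply (C2) by $\omega g$ and average over $\mathbf c_1$. The mean of $g\cos\gamma$ is $c$, and (C1) follows.

Next, $\nu-\omega c=\omega\int\phi\,(g-\mathbf g\cdot\mathbf u)\ge\varepsilon/(1+c)$. Also $Lc^k\ge kc^kL\ln c$, and $Lc^k$ is continuous and positive at the origin. For $\mu=2$ and $0<k<1$, therefore,
$$Lc^k\ge\varepsilon(1+c)^{k-1}.\tag{C3}$$

**3. Light impurities.** Fix $0<k<1$. Set $q=k/2+\beta(k)/K$ and $V=c^k\Psi_{\beta(k),k}$.

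As $\mu\to2$, $\beta(k)\to0$ and the kernel of $\mathcal T_k$ converges in $L^1$. The limiting eigenvalue is simple, so $\Psi_{\beta(k),k}\to1$ in $C^2$ when normalized to unit mean.

Write $LV=\int d\mathbf c_1\,\phi\,\Gamma(\mathbf c,\mathbf c_1)$. Equation (11) with $r=1$ says that $A_qV=-\kappa\Gamma(\mathbf c,0)$. Thus
$$\nu H_qV=\int d\mathbf c_1\,\phi\,[\Gamma(\mathbf c,\mathbf c_1)-\Gamma(\mathbf c,0)].\tag{C4}$$
The function $\Gamma$ is homogeneous of degree $k+1$. On $c^2+c_1^2=1$, it converges uniformly to its value at $\mu=2$. It also converges in $C^2$ with respect to $\mathbf c_1$ where $c_1\le c/8$, since $c'$ stays away from zero there.

The term linear in $\mathbf c_1$ can be subtracted in (C4), because $\phi$ has zero mean. For $c\ge1$, the integrand then differs from its limit by $o(1)\,c^{k-1}c_1^2$. This follows from Taylor's theorem for $c_1\le c/8$, and from homogeneity otherwise. For $c\le1$, uniform convergence suffices.

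So (C4) differs from (C3)'s left side by $o(1)(1+c)^{k-1}$, and $H_qV>0$ for $\mu$ near $2$. Finally, $V\in X_{k'}$ for $k'$ slightly above $k$, and $(q,k')$ is confining. Hence $\lambda(q)>0$.

## Appendix D: Nearly elastic host

**1. The limit.** Apply Appendix B with $\phi=M$, $k=1/2$, and no streaming term. The Fredholm alternative gives $\chi\in X_{1/2}$. Differentiating the Gaussian kernel (B1) in $\chi=c_x/\nu+P\chi$ gives $|\nabla\chi|\le C(1+c)^{1/2}$. By the Arzelà-Ascoli theorem and uniqueness, $\chi$ is continuous in $\mu$ in $C^1_{\rm loc}$, with locally uniform bounds. So $J_0,J_1,J_2$ are continuous in $\mu$.

Now fix $q\neq0$, and let $\mu$ and $s$ range over a compact set. Since $K\to0$, step 1 of Appendix B applies with $k=2$ and $W=1+c^2$, with constants independent of $\alpha$. As $|\lambda(q,2)|\le K|q|$, the eigenmeasure $\nu\Phi\,d\mathbf c$ exists and satisfies
$$\langle A_q\psi+\kappa L\psi\rangle=\kappa\lambda(q,2)\langle\nu\psi\rangle .\tag{D1}$$
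The choice $\psi=W$ bounds $\langle c^3\rangle$ uniformly.

Dividing (D1) by $\kappa$ shows that any weak limit of $\Phi$ is stationary for $L^M$. So $\Phi\to M_\mu$, together with all averages of continuous functions of growth less than $c^3$.

The choices $\psi=1$ and $\psi=\chi$ give $q\langle c_x\rangle=\kappa\lambda(q,2)\langle\nu\rangle$ and
$$\left(\kappa+q\frac{\langle\nu\chi\rangle}{\langle\nu\rangle}\right)\langle c_x\rangle=\langle A_q\chi\rangle+\kappa\langle(L-L^M)\chi\rangle\ \longrightarrow\ J_0\left(q-\tfrac12-\Lambda_0\right).\tag{D2}$$
Thus $\lambda(q)$ eventually has the sign of $q\,(q-\frac12-\Lambda_0)$ whenever this is nonzero. Result 1(b) then gives existence and the first limit in (19). The same compactness argument, applied to the solution itself, gives the second.

The host is a solution with $q=1/2$, $s=1$, $\mu\to1$, and $\langle c_x\rangle=0$. So (D2) implies $J_1+J_2=0$ at $\mu=1$. An integration by parts then gives
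$$\Lambda_0\big|_{\mu=1}=(s-1)\frac{J_1}{J_0},\qquad J_1=\int M\chi\,c_x\left(\tfrac d2+1-c^2\right).$$

**2. The sign of $J_1$ at $\mu=1$.** Positivity is expected from the classical Sonine calculation [11]. A bound on the remainder is needed here.

Let $e_n=c_xS^{(n)}_{d/2}(c^2)$, where $S^{(n)}_{d/2}$ are the Sonine polynomials. Normalize the scalar product of $L^2(M)$, and the operator $\mathcal L\propto-L^M$, by $(e_0,e_0)=(e_0,\mathcal Le_0)=1$. Then $N_n\equiv(e_n,e_n)=(d/2+1)_n/n!$, and $J_1$ has the sign of $(e_1,\mathcal L^{-1}e_0)$.

A collision replaces the normal component $a$ of the velocity by an independent one $a'$. Both are Gaussian with variance $1/2$. With an overline for Gaussian averages,
$$(\psi,\mathcal L\psi)\propto\int d\hat{\boldsymbol\sigma}\ \overline{|a-a'|\,(\Delta\psi)^2}.\tag{D3}$$
Two matrix formulas are needed:
$$\sum_nt^n(e_n,\mathcal Le_0)=(1-t/2)^{1/2},\qquad(e_1,\mathcal Le_1)=d+\tfrac{11}{16}.\tag{D4}$$

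For the first, the Sonine generating function replaces $M(\mathbf c)$ by $(1-t)^{-1}$ times a Gaussian of variance $(1-t)/2$. The mean of $g\,\mathbf g\cdot\mathbf c$ is then proportional to $(1-t)(2-t)^{1/2}$.

For the second, put $v=a-a'$ and $w=a+a'$. The change in $\mathbf c\,(d/2+1-c^2)$ is
$$v\left[\left(\tfrac d2+1-c_\perp^2-\tfrac34w^2-\tfrac14v^2\right)\hat{\boldsymbol\sigma}-w\,\mathbf c_\perp\right].$$
Under the weight $|v|^3$, $v^2$ has mean $4$ and variance $8$. The mean square of the bracket is therefore $d+11/16$.

A spectral gap follows by inserting an intermediate collision, as in [13]. For a third independent variable $a''$, the Cauchy-Schwarz inequality gives
$$\tfrac12\min(|a-a''|,|a'-a''|)\,[\psi(a)-\psi(a')]^2\le|a-a''|[\psi(a)-\psi(a'')]^2+|a'-a''|[\psi(a')-\psi(a'')]^2 .$$
The density of $a''$ is at most $\pi^{-1/2}$, so the mean of the minimum is at least $\sqrt\pi/8$. Hence
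$$\overline{|a-a'|(\Delta\psi)^2}\ge\frac{\sqrt\pi}{32}\,\overline{(\Delta\psi)^2}.$$
Apply the Efron-Stein inequality [14] in each orthonormal frame. The directional average of $\overline{(\Delta\psi)^2}$ is then at least $2/d$ times the variance of $\psi$.

For $\psi=c_x$, the directional average in (D3) is $2/d$ times the variance, multiplied by $2\sqrt{2/\pi}$. The gap of $\mathcal L$ is therefore at least $\pi/(64\sqrt2)>1/30$.

By (D4), $\mathcal Le_0=e_0-e_1/(4N_1)+\varrho$, where $\varrho$ contains the terms with $n\ge2$. For those terms $|(e_n,\mathcal Le_0)|\le2^{-n}/8$ and $N_n\ge3$, so $(\varrho,\varrho)\le1/2304$.

Put $Q=(e_1,\mathcal L^{-1}e_1)$. The Cauchy-Schwarz inequality gives $Q\ge N_1^2/(d+11/16)$, and then
$$(e_1,\mathcal L^{-1}e_0)=\frac{Q}{4N_1}-(e_1,\mathcal L^{-1}\varrho)\ge\sqrt Q\left[\frac1{\sqrt{16d+11}}-\sqrt{\frac{30}{2304}}\right]>0$$
for $d=2,3$. This completes the proof of Result 5.
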